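# Gray codes for all intervals of the dominance order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the partitions in any interval of the dominance order can be listed so that each arises from the previous one by moving a single unit between two parts. Knuth asked which intervals have such a Gray code [4, Exercise 7.2.1.4–63]; the answer is all of them. This extends Savage's theorem for partitions with bounded largest part [10]. The argument adapts the pivot-and-fiber induction that Baggett used for realization graphs [1].

The main step is a classification. We cut an interval into smaller intervals and **ladders**, which are families of partitions of two consecutive integers. In a ladder, the least member of either size is joined by a Hamilton path to every other member, apart from five explicit kinds of exceptional pair.

## 1. Introduction

Join two partitions of $n$ when one is obtained from the other by lowering one part by one and raising another by one, where parts may be zero. A Hamilton path in this graph is a **Gray code** for the partitions of $n$. Wilf asked whether one always exists, and Savage [10] proved that it does.

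The same move generates the **dominance order**, in which $\mu\le\lambda$ when every partial sum of $\mu$ is at most the corresponding partial sum of $\lambda$ [3]. Every interval $[\mu,\lambda]$ therefore induces a connected subgraph. Knuth posed as a research problem the question of which intervals have a Gray code [4, Exercise 7.2.1.4–63].

The known cases are special. Savage's construction covers the partitions with largest part at most, or exactly, $m$, and by conjugation those with at most, or exactly, $m$ parts. Rasmussen, Savage and West [9] treated partitions into distinct parts and partitions with congruence conditions. Mütze's survey [6] describes these results. We know of none that covers general intervals.

**Theorem 1.1.** *Every interval of the dominance order has a Gray code.*

### 1.1 What this paper builds on

Baggett [1] proved that realization graphs of degree sequences are maximally Hamiltonian. He sorts the vertices by their value at a **pivot**, so that each **fiber** is a smaller instance of the problem. He controls both ends of each path, classifies the few configurations in which that control fails, and steers the construction around them. A flexible **buffer** fiber is placed where two forced ends meet.

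We follow that plan, with a part of the partition as pivot. Two things change. The quotient is now a path, so the fibers cannot be visited in an order of our choosing. The fibers can also have vertices of degree one, such as $(1^n)$ and $(n)$, so their ends cannot be prescribed.

Both difficulties are met by letting the last part take two consecutive values. The resulting pieces, the ladders, serve as our buffers. A ladder has two distinguished vertices, called its feet.

**Theorem 1.2.** *Let $z$ be a foot of a ladder and $v$ another vertex. There is a Hamilton $z$–$v$ path if and only if $(z,v)$ is not one of the pairs* (E1)–(E5) *of Section 4.3.*

### 1.2 The plan of the argument

Section 3 reduces Theorem 1.1 to irreducible intervals. Section 4 defines ladders and cuts them at their first part. Section 5 proves Theorem 1.2. Section 6 cuts an interval at its last two parts into at most two smaller intervals and two ladders, and runs through them in order.

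### 1.3 Related work

Recursion on the leading parts is Savage's method [10]. Doubling a family and gluing near its least element is an idea of Pruesse and Ruskey [8], who work with prisms; the two levels of a ladder need not have equal size. The path reversals of Section 5 are Pósa rotations [7]. Baggett [2] treats the same move on bounded compositions, whose entries need not be sorted.

## 2. Conventions

A **shape** is a weakly decreasing vector $\alpha\in\mathbb Z^k$, and its coordinates are its **rows**. A **block** is a maximal run of equal rows, and a **corner** is the last row of a block. Exponents denote repeated rows, $2210$ abbreviates $(2,2,1,0)$, and $e_i$ is the $i$th unit vector.

Put $S_j(\alpha)=\alpha_1+\dots+\alpha_j$ and $|\alpha|=S_k(\alpha)$. We write $\mu\le\lambda$ when $S_j(\mu)\le S_j(\lambda)$ for all $j$, without requiring equal sums. The **gap** of such a pair is
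$$c_j=S_j(\lambda)-S_j(\mu),\qquad 0\le j\le k.$$
The pair is **connected** if the support of $c$ is a set of consecutive integers, possibly empty.

When $|\mu|=|\lambda|$, the **interval** $[\mu,\lambda]$ is the graph on the shapes between $\mu$ and $\lambda$, in which two shapes are adjacent if they differ by some $e_i-e_j$. Padding partitions with zeros puts Theorem 1.1 in this form.

In a displayed path, commas are edges and $x\overset{G}{\leadsto}x'$ is a Hamilton path of $G$ from $x$ to $x'$. Dots denote a stretch of a path already named, in either direction.

## 3. Reductions

**Lemma 3.1 (splitting).** *If $c_j=0$ with $0<j<k$, then every integer vector $\alpha$ with $\mu\le\alpha\le\lambda$ has $\alpha_j\ge\alpha_{j+1}$.*

*Proof.* Since $S_j(\alpha)=S_j(\lambda)$, we have $\alpha_{j+1}\le\lambda_{j+1}\le\lambda_j\le\alpha_j$. ∎

So an interval splits as a Cartesian product at every zero of its gap. Row $j$ is **frozen** if $c_{j-1}=c_j=0$, and frozen rows may be deleted. An interval is **irreducible** if $k\ge2$ and $c_j>0$ for $0<j<k$. A connected interval with more than one vertex becomes irreducible when its frozen rows are deleted.

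A product of graphs with Hamilton paths contains a spanning grid, and so has a Hamilton path. It is therefore enough to prove Theorem 1.1 for irreducible intervals.

**Lemma 3.2 (concavity).** *Let $\mu\le\lambda$ and $\mu_{a+1}=\dots=\mu_b$. Then $c$ is concave on $[a,b]$. In particular:*

*(a) if $c_a>0$ or $c_b>0$, then $c_j>0$ for $a<j<b$;*

*(b) if $c_a,c_b>0$, then either $c\equiv1$ on $[a,b]$, or $c_j\ge2$ for $a<j<b$;*

*(c) the indices in $[a,b]$ with $c_j\ge2$ are consecutive.*

*Proof.* The increments $\lambda_j-\mu_j$ are weakly decreasing for $a<j\le b$. The three statements hold for every nonnegative integer concave function. ∎

A **filling step** replaces $\mu$ by $\mu^\uparrow=\mu+e_q$, where $q$ is the first row of the last block.

**Lemma 3.3 (filling).** *If $\mu\le\lambda$ and $|\mu|<|\lambda|$, then $\mu^\uparrow\le\lambda$. If $(\mu,\lambda)$ is connected, so is $(\mu^\uparrow,\lambda)$.*

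*Proof.* Apply Lemma 3.2 on $[q-1,k]$. By (a) the gap is positive on $[q,k]$, which is where the step lowers it by one. Connectedness follows from (c) if $c_{q-1}=0$, and from (b) otherwise. ∎

Since $\lambda$ is arbitrary, repeated filling produces the least shape above $\mu$ of each larger sum. Once a filling step has used row 1, all rows differ by at most one from then on.

## 4. Ladders and their fibers

### 4.1 Ladders

Let $\mu\le\lambda$ be a connected pair in $\mathbb Z^r$ with $\mu_r\ge0$ and $|\mu|<|\lambda|$. Its **ladder** is
$$D=\{\beta\text{ a shape}:\ \mu\le\beta\le\lambda,\ \ \beta_r\ge0,\ \ |\beta|\le|\mu|+1\}.$$
Two members are adjacent if they differ by $e_i-e_j$ with $i\ne j$, where now $e_{r+1}=0$ is allowed. Thus an edge moves, adds or removes one unit.

Members of sum $|\mu|$ are **light** and the others are **heavy**. The **feet** of $D$ are its least member $\mu$ and its least heavy member $\nu=\mu^\uparrow$.

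We put a ladder in **normal form** in three steps, none of which changes the graph.

1. Replace $\lambda$ by the greatest member, whose partial sums are $\min(S_j(\lambda),|\mu|+1)$. The support of the gap is unchanged.
2. Delete the frozen rows, which form an initial segment.
3. While the last two rows of $\mu$ are zero, delete the last row. It is zero in every member.

In normal form $c_j\ge1$ for $1\le j\le r$, and $c_r=1$. The member
$$y=\mu+e_1$$
is adjacent to $\mu$, and is equal or adjacent to $\nu$.

A ladder with $r=1$ is an edge, and one with $\mu=(a,0)$ is a triangle. If $r\ge2$, then $\{\mu,\nu,y\}$ is a triangle for nonconstant $\mu$, and $\{\mu,y,y-e_r\}$ is one for constant $\mu$. Hence ladders with at most three vertices are complete, and larger ones have $\mu_2>0$.

### 4.2 The fibers

Let $D$ be in normal form with $\mu_2>0$. Pivoting on the first row splits it into the **low fiber** and the **upper part**,
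$$L=\{\beta\in D:\beta_1=\mu_1\},\qquad U=\{\beta\in D:\beta_1>\mu_1\}.$$
For $w\in L$, let $p(w)$ be the last row equal to $w_2$. The **lift** of $w$ is
$$w^+=w+e_1-e_{p(w)}.$$
Two distinct vertices with the same lift are adjacent. Put $p=p(\mu)$, and let $t$ be the length of the first block of $\mu$.

**Lemma 4.1.** *(a) The lift $w^+$ is the least member of $U$ above $w$.*

*(b) $U$ is a ladder with least member $\mu^+$. Its first unfrozen row $s$ is $1$, $2$ or $p$. If $s=p\ge3$, then $c_p=1$.*

*(c) If $\mu$ is not constant, then $L$ is a ladder with feet $\mu,\nu$ and first unfrozen row $t+1$, and the feet of $U$ are $\mu^+,\nu^+$.*

*Proof.* (a) Let $\beta\ge w$ lie in $U$; for instance $\beta=\lambda$. By Lemma 3.2(a), the gap of $(w,\beta)$ is positive on $[1,p(w)-1]$. So $\beta\ge w^+$.

(b) The gap of $(\mu^+,\lambda)$ is $c$ lowered by one on $[1,p-1]$. Apply Lemma 3.2(b) on $[1,p]$.

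(c) The greatest member of $L$ has partial sums $\min(S_j(\lambda),j\mu_1)$. These exceed $S_j(\mu)$ exactly when $j>t$. The last claim follows from (a). ∎

A subscript names an object in the normal form of a smaller ladder; thus $y_U=\mu^++e_s$. Strings of digits also refer to normal forms. Unit vectors keep the row numbers of $D$.

### 4.3 The exceptions

Let $D$ be in normal form and have **at least four vertices**.

- $D$ is **flat** if $\mu=(h^r)$.
- $D$ is **pinched** if $\mu$ is $(h^{r-1},h-1)$, or $(a,b)$ with $a>b$, or $(a,1,0)$ with $a\ge2$.
- $D$ is the ladder $X$ if $\mu=2210$ and $\lambda=3300$. Its vertices are $2210$, $3110$, $3200$, $2211$, $2220$, $3111$, $3210$ and $3300$.

**Flat ladders.** Here $\nu=y$, and the only neighbors of $\mu$ are $\nu$ and $\tau=y-e_r$. So a Hamilton path from $\mu$ to $\nu$ begins $\mu,\tau$, and a Hamilton path from $\nu$ that does not end at $\mu$ begins $\nu,\mu,\tau$.

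The members whose gap over $\mu$ never exceeds one are $\mu,\tau,\nu$. Hence $c_1\ge2$ if $r=2$, and $c_j\ge2$ for $1<j<r$ by Lemma 3.2(b). So $\tau$ has a second heavy neighbor $\omega$, given by
$$\omega=\tau+e_1\ \text{ if } r=2,\qquad \omega=\tau+e_2\ \text{ if } r\ge3.$$

**Pinched ladders.** Here $\nu^+=y$. The low fiber is the edge $\{\mu,\nu\}$, except that for $\mu=(a,1,0)$ with $a\ge 2$ it is a triangle with third vertex $(a,2,0)$.

The **exceptional pairs** are the following.

| | ladder | pair |
|---|---|---|
| (E1) | flat | $(\nu,\tau)$ |
| (E2) | flat, with $\mu=111$ | $(\nu,310)$ |
| (E3) | $X$ | $(\nu,y)$ |
| (E4) | pinched | $(\mu,y)$ |
| (E5) | pinched, with $\mu=(h+1,h+1,h)$ and $(c_1,c_2,c_3)=(1,2,1)$ | $(\mu,y-e_3)$ |

The target is light in (E1) and (E5), and heavy otherwise. It is never a foot. Call a foot **free** if it is in no exceptional pair. Every ladder has a free foot.

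The induction needs to know when the upper part is one of these ladders.

**Lemma 4.2.** *Let $\mu$ be nonconstant with $\mu_2>0$.*

*(a) If $U$ is flat, then $s=p$, $\mu=(a,(h+1)^{p-1},h^{r-p})$, $\nu^+=y$ and $\tau_U=y-e_r$. Moreover, either $r\ge p+2$ and $\omega_U=\nu+e_1-e_r$, or $(p,r)=(2,3)$ and $\omega_U=y+e_2-e_3$.*

*(b) If $U=X$, then either $\mu=(a,3^{p-1},2,1,0)$, $y$ is $3210$, and $\nu$ is adjacent to $3111$; or $\mu=(a,2,2,2,0)$ and $y$ is $2220$.*

*(c) If $U$ is pinched and $y\ne\nu^+$, then $\nu$ is free in $L$.*

*Proof.* (a) Since $\mu^+_{p-1}>\mu^+_p$, flatness forces $s=p$, and the formulas follow. If $r=p+1$, then $U$ has two rows. So $c_p\ge2$, and $p=2$ by Lemma 4.1(b).

(b) We have $s\ne1$ because $\mu^+_1>\mu^+_2$. The case $s=p$ gives the first shape. If $s=2<p$, then rows $2,\dots,p-1$ of $\mu^+$ are equal and exceed row $p$ by one. This gives $p=4$ and the second shape.

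(c) Suppose $L$ is flat, so that $\mu=(a^t,h^{r-t})$ with $r-t\ge2$. If $t=1$, then $\nu^+=y$. If $t\ge2$, then the least member of $U$ ends in two equal positive rows, so $U$ is not pinched.

Suppose $L=X$, so that $\mu=(a^t,2,2,1,0)$. If $t\ge2$, the normal form of $\mu^+$ ends in $2,2,1,0$. If $t=1$, then $p=3$ and $c_3\ge2$, so $s\le2$ and it ends in $2,1,1,0$. Again $U$ is not pinched. ∎

## 5. The ladder theorem

We prove the existence half of Theorem 1.2 by induction on $|D|$. Complete ladders are immediate, so let $|D|\ge4$ and let $(z,v)$ be nonexceptional.

In every smaller ladder, the induction hypothesis joins the two feet by a Hamilton path. Since one foot is free, it also joins every vertex to some foot.

### 5.1 The flat case

Let $\mu=(h^r)$. Then $U=D-\mu$ has feet $\tau$ and $\nu$. It is neither flat nor $X$, so $\nu$ is free in it. The paths
$$\mu,\ \tau\overset{U}{\leadsto}\nu\qquad\text{and}\qquad \mu,\ \nu\overset{U}{\leadsto}v$$
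settle every pair containing $\mu$.

There remain $z=\nu$ and $v\in R=D\setminus\{\mu,\nu,\tau\}$. We begin with $\nu,\mu,\tau$, and need a Hamilton path of $R$ from a neighbor of $\tau$ to $v$.

**Case $r=2$.** If $h=1$, then $R=\{\omega\}$. Otherwise $R$ is the upper part of $U$, a ladder whose two feet are adjacent to $\tau$.

**Case $r\ge4$.** The gap of a member of $R$ over $\mu$ is concave, integral and somewhere at least two. At $j$ it is therefore at least $\min(2,j,r-j)$. So $R$ consists of the members above
$$\sigma=\tau+e_2-e_{r-1}.$$
The gap of $(\sigma,\lambda)$ is $(c_1-1,\,c_2-2,\dots,c_{r-2}-2,\,c_{r-1}-1,\,1)$. If this pair is connected, then $R$ is a ladder with feet $\sigma$ and $\omega$, both adjacent to $\tau$.

Otherwise $c_j=2$ for some $2\le j\le r-2$, and an earlier entry of the new gap is positive. Concavity and $c_{r-1}\ge2$ then force $(c_1,\dots,c_r)=(2,\dots,2,1)$. Now $R$ consists of the members $\tau+e_i-e_j$ with $i\in\{1,2\}$ and $j\in\{r-1,r,r+1\}$, where $j=r$ requires $h\ge2$. It is a four-cycle or a triangular prism, and all its vertices are adjacent to $\tau$.

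**Case $r=3$.** The members of $R$ with first row $h+1$ are $\omega$ and, if $h\ge2$, the vertex $\rho=\omega-e_3$. They are adjacent to each other and to $\tau$. So we may assume that $W=\{\beta\in D:\beta_1\ge h+2\}$ is nonempty. It is a ladder with feet
$$\mu_W=(h+2,h-1,h-1),\qquad \nu_W=(h+2,h,h-1).$$
Both are adjacent to $\tau$, and $\nu_W$ is adjacent to $\omega$.

If $h=1$, then $W$ is complete on $300$, $310$ and possibly $400$. The paths $\mu_W\overset{W}{\leadsto}\nu_W,\omega$ and $\omega,\nu_W\overset{W}{\leadsto}v$ reach every target except $310$, which is (E2).

Let $h\ge2$. Take $u=\rho+e_1$ if $c_2\ge3$, and $u=\rho+e_1-e_2$ if $c_2=2$. The pair $(\nu_W,u)$ is nonexceptional in $W$, because $W$ is flat only when $c_1=2$ and $c_2\ge3$, and then $u=\omega_W$. So $R$ has the Hamilton cycle
$$\omega,\ \rho,\ u\overset{W}{\leadsto}\nu_W,\ \omega.$$
Deleting one edge settles each of the targets $\omega,\rho,\nu_W$. For any other target use $\rho,\omega,\nu_W\overset{W}{\leadsto}v$. This fails only if $W$ is flat and $v=\tau_W$. In that case the path from $\nu_W$ to $u$ begins $\nu_W,\mu_W,\tau_W$, and we use $\mu_W,\nu_W,\omega,\rho,u,\dots,\tau_W$.

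### 5.2 Targets in the low fiber

From now on $\mu$ is not constant, so $L$ and $U$ are ladders. Write $\bar z$ for the foot other than $z$.

**Every Hamilton path of $L$ extends to one of $D$ with the same ends.** Let $f$ be a free foot of $U$. Exactly one foot of $L$ lifts to $f$, so the path has an edge $w_1w_2$ with $w_1^+=f\ne w_2^+$. Replace that edge by $w_1,\ f\overset{U}{\leadsto}w_2^+,\ w_2$.

This settles $v\in L$ unless $(z,v)$ is exceptional in $L$. In that case take a Hamilton path $z,\dots,w,v,\dots,\bar z$ of $L$. If $w$ is adjacent to $\bar z$, then $z,\dots,w,\bar z,\dots,v$ is a Hamilton path of $L$, and we extend it. Otherwise $w^+\ne\bar z^+$, and we use
$$z,\dots,w,\ w^+\overset{U}{\leadsto}\bar z^+,\ \bar z,\dots,v. \tag{5.1}$$
It remains to repair (5.1) when $(\bar z^+,w^+)$ is exceptional in $U$.

**If $z=\nu$,** then $U$ is pinched and $\nu$ is not free in $L$. By Lemma 4.2(c), $y=\nu^+$, which is free in $U$ and adjacent to $\mu$. Every vertex lifting to $y$ is adjacent to $\mu$, so $w^+\ne y$. Replace $\bar z^+$ by $y$ in (5.1).

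**If $z=\mu$,** then $L$ is pinched, and $U$ is flat or $X$.

Suppose $U=X$. Lemma 4.2(b) forces $\mu=(3^p,2,1,0)$. The heavy vertices of $L$ are then $\nu$ and two of its neighbors. So $w$ is light, and the pair was not exceptional after all.

Suppose $U$ is flat. Since $L$ is pinched, $\mu_{r-1}>\mu_r$, and so $(p,r)=(2,3)$. Then $w^+=\tau_U$, which gives $w=\mu+e_2-e_3$. This vertex is adjacent to $\omega_U$, so replace $w^+$ by $\omega_U$ in (5.1).

### 5.3 Targets in the upper part, from $\nu$

Let $v\in U$. The path
$$z\overset{L}{\leadsto}\bar z,\ \bar z^+\overset{U}{\leadsto}v \tag{5.2}$$
works unless $v=\bar z^+$ or $(\bar z^+,v)$ is exceptional in $U$. We may equally **enter** $U$ at any other neighbor of $\bar z$, such as $y$.

In this subsection $z=\nu$. When $U$ is pinched, let $K$ be its low fiber and $U'$ its upper part, with feet $\mu^{++}$ and $y_U$. If $s=p$, then $y_U=y$, and $\mu^{++}$ has the form $y-e_j$, so it is adjacent to $\mu$.

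**The target $v=\mu^+$.** Enter at $y$. If $(\mu^+,y)$ is exceptional, then $U$ is pinched and $s=p$. Enter at $\mu^{++}$ instead; the pair $(\mu^+,\mu^{++})$ is not exceptional.

**An exceptional pair $(\mu^+,v)$.** Now $U$ is pinched and $v\in U'$. If $y=\nu^+$, enter at this free foot. So assume $y\ne\nu^+$. Then $\nu$ is free in $L$ by Lemma 4.2(c). It therefore suffices to find a Hamilton path of $U$ to $v$ from a vertex with a neighbor in $L-\nu$. Note that if $s<p$, then $y=\mu^++e_p$ is a third vertex of $K$.

*Suppose $|K|=3$.* Then $v=y_U$. Let $u$ be the third vertex of $K$, and use
$$u,\ \nu^+,\ \mu^+,\ \mu^{++}\overset{U'}{\leadsto}y_U.$$
If $s<p$, then $u=y$ is adjacent to $\mu$. If $s=p$, then $u$ is adjacent to $\mu+e_{r-1}\in L-\nu$.

*Suppose $|K|=2$.* Then $s=p$ and $\nu=\mu+e_r$. Take a Hamilton path of $U'$ from $\mu^{++}$ to $y$, and let $u$ precede $v$ on it. Then
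$$u,\dots,\mu^{++},\ \mu^+,\ \nu^+,\ y,\dots,v$$
is a Hamilton path of $U$.

In case (E5), $U'$ is flat and $v=\tau_{U'}$. So $u=\mu^{++}$, which is adjacent to $\mu$.

In case (E4), $v=y$. If $u$ is light, then $u=y-e_j$ is adjacent to $\mu$. If $u$ is heavy, then $u=y+e_i-e_j$ with $p\le i<j\le r$, because $y$ is the least heavy member of $U'$. So $u$ is adjacent to $\mu+e_i$. This lies in $L-\nu$ unless $i=2$ and $\mu_1=\mu_2$.

*The remaining configuration* has $v=y$, $p=2$, $\mu_1=\mu_2$, $c_1=1$ and $c_2=2$. If $r=3$, then $L=\{\mu,\nu\}$, and we use
$$\nu,\ \nu^+,\ \mu^+,\ \mu,\ \mu^{++}\overset{U'}{\leadsto}y.$$
If $r\ge4$, then $\mu=(h+1,h+1,h^{r-3},h-1)$. For $(r,h)=(4,1)$ this is (E3). Otherwise $L'=L\setminus\{\mu,\nu\}$ is the upper part of $L$. Its feet are $\mu+e_3-e_j$, for some $j>3$, and $\mu+e_3$. Use
$$\nu,\ \nu^+,\ \mu^+,\ \mu,\ \ \mu+e_3\overset{L'}{\leadsto}\mu+e_3-e_j,\ \ y-e_j\overset{U'}{\leadsto}y.$$
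The last segment exists because $y-e_j$ is light and $U'$ is not flat. Indeed, row 2 is unfrozen in $U'$, and $\mu^{++}_2>\mu^{++}_3$.

### 5.4 Targets in the upper part, from $\mu$

Now let $z=\mu$. We treat the cases in which (5.2) fails.

**The target $v=\nu^+\ne y$.** Enter at $y$. By Lemma 4.2, this fails only if $U=X$ and $y$ is $3210$. In that case enter at $3111$.

**The target $v=\nu^+=y$.** Here $D$ is not pinched, since $(z,v)$ is not (E4). Write $\nu=\mu+e_q$. The equation $\nu^+=y$ says that $\nu_2=\dots=\nu_q$. If $L$ had one row, or least member $(b,0)$, this would make $D$ pinched.

So $\mu$ has a lift $\mu'$ within the ladder $L$. It is light, and $(\mu,\mu')$ is not exceptional. Use
$$\mu\overset{L}{\leadsto}\mu',\ (\mu')^+\overset{U}{\leadsto}y.$$
This can fail only if $U$ is flat. Then we finish with $\omega_U\overset{U}{\leadsto}y$ instead. By Lemma 4.2(a), we reach $\omega_U$ from $\nu$ if $r\ge p+2$, and from $\mu'=\mu+e_2-e_3$ if $r=3$.

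**The pair (E3) in $U$.** By Lemma 4.2(b), $\nu$ is adjacent to the first vertex of one of the paths
$$3111,\ 2211,\ 2220,\ 2210,\ 3110,\ 3200,\ 3300,\ 3210;$$
$$2220,\ 2211,\ 3111,\ 3110,\ 2210,\ 3200,\ 3300,\ 3210.$$

**The pair (E2) in $U$.** Enter at $\omega_U=220$. Continue with $211,111,210,300$, then $400$ if present, and then $310$.

**The pair (E1) in $U$.** Take a Hamilton path $\mu^+,\tau_U,u,\dots,y$ of $U$. Then $u,\dots,y,\mu^+,\tau_U$ is another.

Since $\tau_U$ is least in $U-\mu^+$ and $u\ne y$, we have $u=\tau_U+e_i-e_j$ with $i<j$, $i<r$ and $i\in\{p,p+1\}$. If $i=p$, then $c_p\ge2$ and so $p=2$. Hence $w=\mu+e_i-e_r$ is a neighbor of $u$ in $L$, unless $i=2$ and $\mu_1=\mu_2$.

The vertex $w$ is light. By Lemma 4.2(a), either $\mu_{r-1}=\mu_r$ or $L$ has at most two rows, so $(\mu,w)$ is not (E5) in $L$. We therefore begin with $\mu\overset{L}{\leadsto}w,\ u$.

There remains $\mu=(h+1,h+1,h^{r-2})$ with $c_1=1$ and $c_2=2$. For $r=3$ this is (E5). For $r\ge4$, take Hamilton paths
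$$\mu,\ \nu-e_r,\dots,\nu\ \text{ of } L\qquad\text{and}\qquad y,\ \mu^+,\ \tau_U,\dots,\omega_U\ \text{ of } U.$$
They combine into $\mu,\ \mu^+,\ y,\ \nu,\dots,\nu-e_r,\ \omega_U,\dots,\tau_U$. This completes the induction.

### 5.5 The exceptions fail

In (E1) and (E4), deleting the two prescribed ends disconnects the ladder. In (E2), deleting the ends and $210$ leaves three components, and in (E5) so does deleting the ends and $y$. A Hamilton path would leave at most two.

In (E3), the last edge would have to be $3300,3210$. That forces both $2220$ and $3111$ to be next to the end $2211$ on the path, which is impossible. This proves Theorem 1.2. ∎

### 5.6 Duality

The assembly also needs paths that end at the top of a ladder.

**Corollary 5.1.** *Let $D$ be in normal form and let $u$ be light. There is a Hamilton $u$–$\lambda$ path, except possibly when $u=\lambda-e_i$ for the first corner $i$ of $\lambda$ and $\lambda$ has another light neighbor.*

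*Proof.* Put $b=\lambda_1$. For a partition $\beta$ in the $r\times b$ box, let $\beta^*$ be the conjugate of its complement:
$$\beta^*_j=\#\{i\le r:\beta_i\le b-j\},\qquad 1\le j\le b.$$
This is a bijection onto the partitions in the $b\times r$ box, and it preserves adjacency. Put
$$f_\beta(x)=\sum_i\max(\beta_i-x,0)=\max_{0\le i\le r}\,(S_i(\beta)-ix).$$
Then $S_j(\beta^*)=rj-f_\beta(b-j)$ and $S_i(\beta)=\min_{0\le x\le b}(f_\beta(x)+ix)$. So $\beta\le\beta'$ if and only if $\beta'^*\le\beta^*$. Since $c_i>0$ for $i\ge1$, we also have $f_\mu(x)<f_\lambda(x)$ for $0\le x<b$.

Thus $D^*$ is a ladder with no frozen rows and least member $\lambda^*$, in which $u^*$ is heavy. Only (E4) can apply to $(\lambda^*,u^*)$. Its target is $\lambda^*+e_1=(\lambda-e_i)^*$, and the heavy foot of a pinched ladder is a second heavy neighbor of $\lambda^*$. ∎

## 6. The assembly

Let $P=[\mu,\lambda]$ be irreducible with $k$ rows. A Hamilton path of $P$ **ends well** if its last vertex $\alpha$ either has $\alpha_{k-1}=\alpha_k=\lambda_k$, or is the least member with $\alpha_k=\lambda_k$.

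**Theorem 6.1.** *At least one of the following holds.*

(S1) *There is a Hamilton path from $\mu$ that ends well.*

(S2) *We have $\mu_1=\mu_2=\mu_3+1=\mu_4+1$, and each of $\mu+e_1-e_2$ and $\mu+e_3-e_4$ lies in $P$ and starts a Hamilton path that ends well.*

We prove this by induction on $|P|$. Subtracting a constant from every row, assume $\lambda_k=0$. Then $\mu_k\ge1$. Put $n=|\mu|$.

### 6.1 The pieces

Split $P$ into
$$A=\{\alpha_k\ge2\},\qquad D=\{\alpha_k\le1,\ \alpha_{k-1}\ge1\},\qquad C=\{\alpha_{k-1}=\alpha_k=0\}.$$
Split $D$ further into $D'$, where $\alpha_{k-1}\ge2$, and $D''$, where $\alpha_{k-1}=1$. The piece $A$ is nonempty exactly when $\mu_k\ge2$. The piece $C$ is nonempty exactly when $\lambda_{k-1}=0$, which requires $k\ge3$.

**Lemma 6.2.** *$D$ is a ladder. If $A\ne\emptyset$, then $A$ is a connected interval and $D'$ is a ladder. If $C\ne\emptyset$, then $C$ is a connected interval and $D''$ is a ladder. In each ladder the heavy vertices are those with $\alpha_k=0$.*

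*Proof.* Fill the first $k-1$ rows of $\mu$ until their sum is $n-1$. By Lemma 3.3, the result forms a connected pair with the first $k-1$ rows of $\lambda$. Subtracting $1$ from these rows identifies $D$ with a ladder. Subtracting $2$ does the same for $D'$ when $\mu_k\ge2$. Adding a unit in the ladder corresponds to taking it from row $k$.

Likewise, filling the first $k-2$ rows to sum $n-2$ and subtracting $1$ gives the ladder $D''$. Filling them to sum $n$ gives the least member of $C$.

The greatest member of $A$ has partial sums $\min(S_j(\lambda),\,n-2(k-j))$. Its gap over $\mu$ is $\min\bigl(c_j,\sum_{i>j}(\mu_i-2)\bigr)$, whose support is an initial segment of $[1,k-1]$. ∎

**Leaving $A$.** If $A\ne\emptyset$, we begin with the path or the two paths that the induction supplies for $A$. They start as (S1) or (S2) requires for $P$. Each ends at a vertex $w$ with $w_k=2$. If $\mu_k\ge3$, then moreover $w_{k-1}=2$ or $w$ is the least member with last row $2$.

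A filling step on the first $k-1$ rows of $w$ gives a neighbor
$$u=w+e_q-e_k,$$
which is a light vertex of $D'$.

**Entering $C$.** Suppose $C\ne\emptyset$. A **gate** is a heavy vertex of $D''$ adjacent to an end of a Hamilton path of $C$. Any path that finishes in $C$ ends well.

Let $Y$ be the heavy foot of $D''$ and $\gamma$ the least member of $C$. Then $\gamma=Y+e_j-e_{k-1}$ for a corner $j$ of $\gamma$. If $C$ is a single vertex or satisfies (S1), then $Y$ is a gate.

Otherwise $C$ satisfies (S2). Its first row is not frozen. For if it were, filling would have used row 1, and the first $k-2$ rows of $\gamma$ would differ by at most one. The first unfrozen row of $\gamma$ is smaller than $\lambda_1=\gamma_1$, so all its unfrozen rows would be equal, contrary to (S2).

Hence rows 2 and 4 are the first two corners of $\gamma$. If $j=2$ or $j=4$, then $Y$ is adjacent to $\gamma+e_1-e_2$ or $\gamma+e_3-e_4$ respectively, and is again a gate. If $j>4$, then
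$$Y^\circ=Y+e_3-e_4$$
is a shape between $Y$ and $\gamma+e_3-e_4$, and it is a gate.

In this last case the light foot of $D''$ agrees with $\gamma$ in its first four rows. Otherwise the last two filling steps would have used rows 4 and 5, making $\gamma_4=\gamma_5$.

### 6.2 When $C$ is empty

A path ending at the heavy foot $\nu_D$ ends well. If $A=\emptyset$, use $\mu\overset{D}{\leadsto}\nu_D$. Otherwise continue from $w$ with $u\overset{D}{\leadsto}\nu_D$. As $u$ is light, this fails only if $D$ is flat and $u=\tau_D$. Any other light neighbor of $w$ in $D$ then serves instead.

Work for a moment in the normal form of $D$, with $r$ rows. Since $\tau$ arose from $w$ by a filling step, the added unit is in row $r$, or in row $r-1$ with $r\ge3$.

- If it is in row $r$, use $\omega-e_r$.
- If it is in row $r-1$ and $r\ge4$, use $\tau+e_2-e_{r-1}$.
- If it is in row $r-1$, with $r=3$ and $c_1\ge2$, use $\tau+e_1-e_2$.

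What remains is $r=3$ with gap $(1,2,1)$. If $D$ has frozen rows, filling has used row 1, so those rows all equal the first unfrozen row of $\lambda$. In the coordinates of $P$ we therefore have, for some $m\ge4$,
$$\lambda=(m^{k-2},\,m-2,\,0),\qquad w=(m^{k-3},\,m-2,\,m-2,\,2).$$

**Suppose $m\ge5$.** Then $w_{k-1}\ne2$. Also $w$ is not the least member with last row 2, since $u$ is not a foot of $D$. So $\mu_k=2$.

The map $\alpha\mapsto(m-\alpha_{k-1},\dots,m-\alpha_1)$ identifies $A$ with an interval of the chain of partitions of 4. It sends $w$ to $22$, and its image contains $31$. Traverse $A$ upward along this chain instead. That path starts at $\mu$ and does not end at $w$, so the preceding cases apply.

**Suppose $m=4$.** The map $\alpha\mapsto(4-\alpha_k,\dots,4-\alpha_1)$ identifies $P$ with an interval of partitions of 6. Its top is $42$, and its bottom is $111111$, $21111$ or $2211$. The path
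$$111111,\ 21111,\ 3111,\ 2211,\ 222,\ 321,\ 33,\ 42,\ 411$$
gives (S1) in the first case, and also in the second after omitting its first vertex. In the third case $\mu=3322$. Omit the first two vertices, and either keep or reverse the segment $3111,2211,222$. This gives (S2).

### 6.3 When $C$ is nonempty and $A$ is empty

Now $\mu$ is the light foot of $D$. We traverse $D$ from $\mu$ to a gate and finish in $C$. Gates are heavy, so this fails only if $D$ is pinched and the gate is $y_D=\mu+e_1-e_k$.

In that case $\mu_{k-1}=1$, so $\mu$ is also the light foot of $D''$. The gate $Y^\circ$ agrees with that foot in row 1, so the gate in question is $Y$. The equation $Y=y_D$ makes the first $k-2$ rows of $\mu$ equal. Since $D$ is pinched,
$$\mu=(2^{k-2},1,1),\qquad \gamma=(3,3,2^{k-4},0,0),\qquad k\ge4.$$

If $k\ge5$, then $(3,3,2^{k-5},1,1,0)$ is another gate. It is adjacent to $\gamma$. If $C$ satisfies (S2), then $k=6$, and it is also adjacent to $\gamma+e_3-e_4$.

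If $k=4$, then $\mu=2211$ and we verify (S2) directly, omitting zero rows. Begin with $3111,2211,222$ or its reverse, and continue as follows.

| $\lambda$ | continuation |
|---|---|
| $33$ | $321,\ 33$ |
| $42$ | $321,\ 411,\ 42,\ 33$ |
| $51$ | $321,\ 33,\ 42,\ 411,\ 51$ |
| $6$ | $321,\ 33,\ 42,\ 411,\ 51,\ 6$ |

### 6.4 When both are nonempty

We pass through $A$, $D'$, $D''$ and $C$ in that order.

**Through $D'$.** Let $T$ be the greatest member of $D'$. Since $\lambda_{k-1}=0$, it ends in $2,0$. Corollary 5.1 gives $u\overset{D'}{\leadsto}T$, unless $u=T-e_i+e_k$ and $T$ has another light neighbor $T-e_l+e_k$ with $l>i$.

In that case $u_l=T_l\ge3$ and $u_{k-1}=2$. Recall that $u=w+e_q-e_k$ came from a filling step. So $u_q=3$, and the rows of $u$ strictly between $q$ and $k$ equal 2. Hence $q\ge l>i$. The shape
$$w+e_i-e_k=T-e_q+e_k$$
lies between $u$ and $T$. It is a different light neighbor of $w$ in $D'$, and we start from it instead.

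**Through $D''$.** The vertex $v=T-e_{k-1}+e_k$ is a light member of $D''$ adjacent to $T$. Every heavy neighbor of $v$ in $D''$ is also adjacent to $T$.

Suppose $Y$ is a gate. Use $v\overset{D''}{\leadsto}Y$. This fails only if $D''$ is flat and $v=\tau_{D''}$, and then $\omega_{D''}\overset{D''}{\leadsto}Y$ serves.

Otherwise the gate is $Y^\circ$. The light foot of $D''$ then begins $g+1,g+1,g,g$ and has a smaller fifth row. Its first $k-2$ rows differ by more than one, so filling has not used row 1, and $g+1=\mu_1$. The light foot of $D'$ lies below that of $D''$, so it also has first row $\mu_1$. Hence row 1 is unfrozen in $D'$, and $v_1=T_1>\mu_1$.

Thus $v$ lies in the upper part $U$ of $D''$, while $Y^\circ$ lies in its low fiber $L$. Traverse $U$ from $v$ to one of its feet, and step to the corresponding foot of $L$. The ladder $L$ is not flat. The vertex $Y^\circ$ is heavy, and differs in row 4 from $y_L$ and from both feet. So either foot of $L$ is joined to $Y^\circ$ by a Hamilton path of $L$.

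In both cases we reach a gate and finish in $C$. This proves Theorem 6.1 and, by Section 3, Theorem 1.1. ∎

### 6.5 A worked example

Take $P=[2222,4400]$, the partitions of 8 in a $4\times4$ box. The four pieces give the Gray code
$$\underbrace{2222}_{A},\quad \underbrace{3221,\ 3320,\ 4220}_{D'},\quad \underbrace{4211,\ 3311,\ 4310}_{D''},\quad \underbrace{4400}_{C}.$$
Here $u=3221$, $T=4220$, $v=4211$ and $Y=4310$.

### 6.6 What the proof rests on

No result from the literature is used in the proof of Theorem 1.1 or Theorem 1.2. The proofs have not been machine-checked, and no step depends on a computer search. Each sporadic case is settled in the text.

## 7. Consequences and questions

### 7.1 Three families

**Corollary 7.1.** *Each of the following families, when nonempty, has a Gray code:*

*(a) the partitions of $n$ with at most $k$ parts, each at most $m$;*

*(b) the partitions dominated by a given partition;*

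*(c) the score sequences of tournaments on $k$ vertices.*

*Proof.* Each family is an interval. In (a) the ends are the most balanced member and the lexicographically greatest one. In (b) the bottom is $(1^n)$. For (c), Landau's theorem [5] says that the score sequences, sorted decreasingly, are exactly the shapes of sum $\binom k2$ below $(k-1,\dots,1,0)$. The most balanced such shape is the least. ∎

### 7.2 Questions

**Cycles and prescribed ends.** Theorem 1.1 cannot promise a cycle, since $(1^n)$ has degree one. Nor can it promise a path starting at $\mu$. In $[2211,33]$ the vertex $33$ has degree one, and the only neighbors of $222$ and $3111$ are $2211$ and $321$. No Hamilton path of this interval starts at $2211$, which is why Theorem 6.1 has two alternatives. Which intervals have a Hamilton cycle?

**Down-sets.** The graphical partitions of an even integer form a down-set of the dominance order, usually with several maximal elements. Our lifts rely on a greatest element, so the proof does not cover them. Which down-sets have a Gray code?

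**An algorithm.** The construction is explicit, but it inserts and reverses paths that have already been built. We have not tried to bound its delay. Can every interval be listed in Gray code order in constant amortized time?
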